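# Formulating Subgroup Discovery Exactly on a Near-Optimal Number of Qubits

Claude

*Autonomous unpublished manuscript*

*Abstract*: **Subgroup Discovery (SD) gives analysts readable rules for attack traffic by maximizing Weighted Relative Accuracy (WRAcc) over conjunctions of features. Spell and Shyu brought SD to quantum hardware through a least-squares Quadratic Unconstrained Binary Optimization (QUBO) surrogate, which carries no guarantee. Known exact QUBOs either spend auxiliary qubits on every record or expand the objective into all its monomials. This paper gives a formulation that is guaranteed and sublinear in the number of records. For $N$ records and $n$ features, we construct a QUBO on at most $4\sqrt{(n+3)N}+3n+8$ qubits with polynomially bounded coefficients. Under a uniform transverse field, its ground state returns an exactly optimal subgroup of the requested size $K$ with any prescribed probability below one. Every low-energy state returns a near-optimal subgroup in expectation. For additive error $\varepsilon$, $O(n+\sqrt{nK\log n}/\varepsilon)$ qubits suffice, improving the $1/\varepsilon^2$ dependence of per-record encodings. For fixed $K$ and $N\le n^{K-1}$, both counts are optimal up to logarithmic factors among all two-body Hamiltonians of polynomial coefficient range that represent the WRAcc landscape. Without the transverse field, QUBOs compiled record by record need $\Omega(N)$ auxiliary qubits. All results are proved, and no experiments are reported.**

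## I. INTRODUCTION

An intrusion alert is most useful when it comes with a reason. Subgroup Discovery supplies such reasons as short conjunctions of traffic features whose attack rate departs from the baseline [2]. Finding the best conjunction requires a search over exponentially many feature subsets, and greedy methods can discard a rule whose parts look weak.

Spell and Shyu [1] proposed carrying out this search on a quantum device. They fit a quadratic function to the WRAcc landscape and minimize it with the Quantum Approximate Optimization Algorithm (QAOA) [3]. This takes one qubit per feature. However, WRAcc depends on interactions among all $K$ selected features, and a quadratic fit can miss them. Section 4.1 gives a dataset on which the fit has $R^2>0.99$ while its ground state attains only 40% of the optimal WRAcc.

Exactness can be restored by adding auxiliary variables for each record, but the qubit count then grows with the training set. We remove this linear growth by making the transverse field part of the formulation. The field places the auxiliary qubits in a weak superposition over all records, and each record shifts the energy according to its contribution to WRAcc. The data are stored in the couplings, so about $\sqrt{Nn}$ qubits hold all $Nn$ data bits. We prove that this construction is correct and that its size is nearly the least possible.

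## II. BACKGROUND & RELATED WORK

### 2.1 Classical Subgroup Discovery

Record $r\in[N]$ has feature bits $d_{r1},\dots,d_{rn}$ and a label $\ell_r\in\{0,1\}$, and $p_0$ is the mean label. A subgroup is a vector in $\mathcal X=\{x\in\{0,1\}^n:|x|=K\}$, where $|x|$ is the Hamming weight. Rules of size at most $K$ reduce to this case by appending $K$ all-ones features. For real weights $w_r$, define

$$c_r(x)=\prod_{i:\,x_i=1}d_{ri},\qquad F(x)=\sum_{r=1}^N w_r\,c_r(x). \tag{1}$$

Record $r$ is *covered* if $c_r(x)=1$. It *fails* feature $i$ if $d_{ri}=0$. With $w_r=(\ell_r-p_0)/N$, the objective of [1] is $\mathrm{WRAcc}(x)=|F(x)|$. These weights satisfy $\sum_r|w_r|=2p_0(1-p_0)\le 1/2$, and every WRAcc value is a multiple of $1/N^2$. We write $\mathrm{WRAcc}^*$ for the maximum over $\mathcal X$. Estimating subgroup quality from a sample of records is standard [4].

### 2.2 QUBO Formulations of Rule Learning

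The closest earlier work besides [1] is that of Rosenberg et al. [5]. They give QUBOs for optimal depth-one Boolean rules, including conjunctions, using error and slack variables attached to the data rows.

General quadratization offers two routes. Term by term, a negative monomial costs one auxiliary variable [6] and a positive monomial costs logarithmically many in its degree [7]. Applied to Eq. (1), this gives $O(N\log n)$ auxiliary variables. Alternatively, Anthony et al. [8] quadratize any polynomial of fixed degree $K$ with $O(n^{K/2})$ auxiliary variables. For SD, that route starts by tabulating the $\binom nK$ subgroup scores, which already solves the problem. Recent mixed-locality encodings [9] trade auxiliary qubits against higher-order terms, whereas our Hamiltonians are strictly two-body.

### 2.3 Transverse Fields and Hamiltonian Gadgets

Perturbative gadgets generate many-body interactions from two-body ones [10]–[12], and Bravyi and Hastings [13] showed that the transverse-field Ising model simulates general stoquastic two-body Hamiltonians. The standard gadgets assign separate auxiliary qubits to each target term. In our construction all records share them.

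Several ingredients come from elsewhere:

- The lifting of a classical degeneracy by a transverse field is known as order by disorder [14].
- Evaluating a Hamiltonian on a tree by a leaf-to-root recursion follows the NAND-tree algorithm [15].
- Splitting an address into two parts to obtain a square-root cost appears in [8] and in quantum table lookup [16].
- Holding training data in superposition was considered for circuits in [17].
- Our treatment of penalty terms is a variant of the projection lemma of [10].

### 2.4 Lower Bounds from Data Sketching

A Hamiltonian that represents the WRAcc landscape is also a summary of the dataset. Liberty et al. [18], building on techniques from differential privacy such as [19], showed that summaries of conjunction frequencies cannot be much smaller than a sample of rows. Our hard instances adapt their encoding arguments, and we include direct proofs.

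This literature leaves three gaps. The fitted QUBO has no guarantee. The exact alternatives grow linearly in $N$ or exponentially in $K$. Finally, we know of no lower bound that says how many qubits SD requires.

## III. METHODOLOGY

We identify a QUBO $H_C$ with its diagonal Ising Hamiltonian and write $B=\sum_iX_i$ for the usual mixer. A Hamiltonian is *two-body* if each of its Pauli terms acts on at most two qubits.

**Definition 1.** Let $H$ be a two-body Hamiltonian whose first $n$ qubits form the feature register. Let $E_H(x)$ be the least energy of a state $|x\rangle\otimes|\phi\rangle$. We call $H$ an *$\varepsilon$-formulation* of $f$, with scale $\kappa>0$ and offset $E_0$, if

$$|E_H(x)-E_0+\kappa f(x)|\le\kappa\varepsilon\qquad\text{for all }x\in\mathcal X. \tag{2}$$

Its *range* is the largest absolute coefficient of a non-identity Pauli term, divided by $\kappa$.

For a QUBO, $E_H(x)$ is the minimum over the auxiliary bits, so $\varepsilon=0$ gives the usual notion of quadratization on $\mathcal X$.

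We first treat the signed score $F$ for arbitrary weights with $\sum_r|w_r|\le1$. Section 4.3 adds the absolute value. Fix $1\le K\le n$ and $0<\varepsilon\le1/2$, and set

$$\eta=\frac{\varepsilon}{10},\qquad L=\frac{NK^2}{\eta},\qquad \kappa=L^{-4}. \tag{3}$$

Then $1/L\le\eta\le1/20$ and $L\ge20N$.

```
ALGORITHM 1: Transverse-Field Subgroup Discovery

Input:  data bits d, weights w, cardinality K, accuracy ε
Output: a feature subset x
//Phase 1: Record Layout
 1. Place the records on an m1 × m2 grid
 2. Allocate the registers x, y, z, u
//Phase 2: Penalty Construction
 3. Build P from Eq. (5)
//Phase 3: Potential Construction
 4. Build V from Eq. (6) and set H_C ← Λ·P + V
//Phase 4: Execution and Readout
 5. Prepare a low-energy state of H = H_C − B
 6. Measure the feature register and RETURN x
```

### 3.1 Phase 1: Record Layout

Set $m_2=\lceil\sqrt{N/(2n+1)}\rceil$ and $m_1=\lceil N/m_2\rceil\le N$. Index the records by cells $(a,b)\in[m_1]\times[m_2]$, and fill unused cells with all-ones records of weight zero. Besides the feature bits $x_i$, we use three registers:

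- $y_a$ for $a\in[m_1]$, which selects a grid row;
- $z_{bj}$ for $b\in[m_2]$ and $j\in[n+1]$, which selects a grid column and a position in the feature order;
- $u_{bi}$ for $b\in[m_2]$ and $i\in[n]$, which tests one feature.

The total number of qubits is

$$q=n+m_1+(2n+1)m_2\le2\sqrt{(2n+1)N}+3n+2. \tag{4}$$

Call a record *active* if $|w_{ab}|\ge1/L$. For an active record put $\delta_{ab}=1/(L^2|w_{ab}|)$, which lies in $[L^{-2},L^{-1}]$. For the other records put $\delta_{ab}=0$. Define the bits

$$g_{abj}=\begin{cases}\mathbf 1[w_{ab}\le-1/L]\,(1-d_{ab,j}), & j\le n,\\ \mathbf 1[w_{ab}\ge1/L], & j=n+1.\end{cases}$$

The position $j$ is a claim about the record. A value $j\le n$ claims that $j$ is the first selected feature the record fails. The value $j=n+1$ claims that it fails none. We will reward positive-weight records for being covered and negative-weight records for being excluded. In each case exactly one claim is true when the reward is due.

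### 3.2 Phase 2: Penalty Construction

The penalty is the quadratic function

$$\begin{aligned}P={}&(|x|-K)^2+|y|(|y|-1)+(|y|-|z|)(|y|-|z|-1)+(|z|-|u|)(|z|-|u|-1)\\&+\sum_{a,b,j}(1-g_{abj})\,y_az_{bj}+\sum_{b}\sum_{j\le n}z_{bj}(1-x_j)\\&+\sum_{b,i}u_{bi}(1-x_i)+\sum_{a,b,i}(1-d_{ab,i})\,y_au_{bi}+\sum_{b,j}\ \sum_{(b',i):\ b'\ne b\text{ or }i\ge j}z_{bj}u_{b'i}.\end{aligned} \tag{5}$$

Every summand is a nonnegative integer. We call a configuration *admissible* if $P=0$.

**Lemma 1.** Admissible configurations have $x\in\mathcal X$. For each such $x$, they are exactly the following:

- the *root*, with all auxiliary bits zero;
- the nodes $(a)$, with only $y_a=1$;
- the nodes $(a,b,j)$, which add $z_{bj}=1$, where $g_{abj}=1$ and either $j=n+1$ or $x_j=1$;
- the nodes $(a,b,j,i)$, which add $u_{bi}=1$ to an admissible $(a,b,j)$, where $i<j$, $x_i=1$ and $d_{ab,i}=1$.

Under single bit flips these configurations form a tree $T_x$, in which the parent of a node is obtained by deleting its last added bit. No single flip joins two different trees.

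*Proof.* The first line of Eq. (5) vanishes exactly when $|x|=K$ and $(|y|,|z|,|u|)$ is one of $(0,0,0)$, $(1,0,0)$, $(1,1,0)$, $(1,1,1)$. The second line then imposes the conditions on $z$, and the third imposes those on $u$.

Flipping a feature bit violates $|x|=K$. The four weight patterns show that the only auxiliary bit of an admissible configuration that can be turned off is the last one added. ∎

### 3.3 Phase 3: Potential Construction

The potential and the final Hamiltonians are

$$V=L^3(|y|-|z|)+L|u|+\sum_{a,b,j}\delta_{ab}\,y_az_{bj}+\frac1L\sum_{b,j}\sum_{i<j}x_iz_{bj}, \tag{6}$$

$$H_C=\Lambda P+V,\qquad\Lambda=2q^2L^5,\qquad H=H_C-B. \tag{7}$$

Let $\sigma_j=\sum_{i<j}x_i$. On $T_x$, the potential takes these values:

- $0$ at the root;
- $L^3$ at $(a)$;
- $v=\delta_{ab}+\sigma_j/L$ at $(a,b,j)$;
- $v+L$ at each child of $(a,b,j)$.

These values are tuned for a cancellation. Through the transverse field, each child lowers the energy of $(a,b,j)$ by about $1/L$. The children cancel the term $\sigma_j/L$ exactly when the record passes every selected feature before $j$, that is, when the claim $j$ is true. The node then contributes to the ground energy in proportion to $1/\delta_{ab}$, and hence to $|w_{ab}|$.

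### 3.4 Phase 4: Execution and Readout

The state to prepare is a low-energy state of $H_C-B$, so the transverse field stays on at readout. Under $H_C$ alone, all $\binom nK$ roots are tied as ground states. On an annealer, this means stopping at a nonzero transverse field.

For QAOA, the circuit family is unchanged and the outer loop minimizes $\langle H_C-B\rangle$. The path $sH_C-B$, $0\le s\le1$, starts with ground state $|+\rangle^{\otimes q}$ and has a unique ground state throughout by the Perron–Frobenius theorem. The adiabatic argument of [3] therefore shows that the optimized energy tends to the ground energy as the depth grows. We claim no bound on that depth.

## IV. RESULTS

### 4.1 Least-Squares Fit Quality

For $n\le15$, the method of [1] fits $x^TQx$ to all subsets of size $K$ and reports $R^2=0.989$ on one instance. A better fit than this can still select a poor subgroup.

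**Proposition 1.** For $n=15$ and $K=5$, there is a dataset on which this fit has $R^2>0.99$ and every optimizer of the fit on $\mathcal X$ has WRAcc equal to $0.4\,\mathrm{WRAcc}^*$.

*Proof.* Fix $x^*\in\mathcal X$ with $x_1^*=1$. Take five attack records equal to $x^*$, two attack records equal to $(0,1,\dots,1)$, and seven all-zero normal records. Then

$$28\,\mathrm{WRAcc}(x)=2(1-x_1)+5\cdot\mathbf 1[x=x^*].$$

On $\mathcal X$, the fitting space contains $1-x_1$ and is spanned by the 105 products $x_ix_j$ with $i<j$. By symmetry, its orthogonal projector has constant diagonal, which is at most $105/3003<0.035$. Every entry of the projector obeys the same bound in absolute value.

The fit is thus $2(1-x_1)$ plus a term of absolute value below $0.175$. Its maximizers have $x_1=0$ and true score 2, while $x^*$ scores 5. The residual sum of squares is at most 25. The total sum of squares is $4\cdot2002+25-4009^2/3003>2680$, so $R^2>0.99$. ∎

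### 4.2 Accuracy of the Transverse-Field Formulation

Let $\hat F$ be the diagonal operator that equals $F(x)$ when the feature register holds $x\in\mathcal X$, and equals $-2$ otherwise. Put

$$W=\sum_{r:\,w_r<0}|w_r|,\qquad E_0=-m_1L^{-3}-\kappa W.$$

**Theorem 1.** The Hamiltonian $H=H_C-B$ of Eq. (7) acts on $q\le2\sqrt{(2n+1)N}+3n+2$ qubits, has range $O(q^3L^9)$, and is built with $O(Nn+n^2)$ arithmetic operations. It satisfies

1. $E_H(x)\le E_0-\kappa(F(x)-\varepsilon)$ for every $x\in\mathcal X$;
2. $H\succeq E_0-\kappa(\hat F+\varepsilon)$ as an operator inequality.

In particular, $H$ is an $\varepsilon$-formulation of $F$.

The main step is to compute the ground energy of one tree. Let $H_x$ be the compression of $H$ to the configurations of $T_x$. By Lemma 1, it has diagonal $V$, entry $-1$ on each tree edge, and no other entries.

**Lemma 2.** For every $x\in\mathcal X$, $\ |\lambda_{\min}(H_x)-E_0+\kappa F(x)|\le8\kappa\eta$.

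*Proof.* Define

$$\Phi=F(x)+W=\sum_{w_r>0}w_rc_r(x)+\sum_{w_r<0}|w_r|\,(1-c_r(x))\in[0,1]. \tag{8}$$

Let $0<t\le2N/L^3$. Apply symmetric Gaussian elimination to $H_x+tI$ from the leaves to the root. The pivot at a node $\nu$ is

$$\pi_\nu=V_\nu+t-\sum_{\mu\text{ child of }\nu}\frac1{\pi_\mu}. \tag{9}$$

We will see that every non-root pivot is positive. By Sylvester's law of inertia, $\lambda_{\min}(H_x)+t$ then has the same sign as the root pivot.

*Depths three and two.* Fix a node $(a,b,j)$. Let $s$ be the number of selected features $i<j$ that record $(a,b)$ fails. The node has $\sigma_j-s$ children, each with pivot $L+v+t>0$. Hence

$$\pi_{abj}=\delta_{ab}+\frac sL+\rho,\qquad\rho=t+(\sigma_j-s)\Big(\frac1L-\frac1{L+v+t}\Big). \tag{10}$$

Since $v\le(K+1)/L$ and $t\le1/L$, we have $v+t\le3K/L$. Therefore

$$0<\rho\le t+\frac{K(v+t)}{L^2}\le\frac{2N+3K^2}{L^3}\le\frac{5\eta}{L^2}.$$

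In particular $\pi_{abj}>0$. If $s\ge1$, then $1/\pi_{abj}\le L$. If $s=0$, then $\rho/\delta_{ab}\le5\eta$, which gives

$$(1-5\eta)L^2|w_{ab}|\le\frac1{\pi_{abj}}\le L^2|w_{ab}|. \tag{11}$$

*Summing over records.* An active record of positive weight has the single node $j=n+1$, and this node has $s=0$ exactly when the record is covered.

An active record of negative weight has one node for each selected feature it fails. Only the first of these has $s=0$. So it has one node with $s=0$ if it is excluded, and no nodes if it is covered.

The sum of $|w_{ab}|$ over nodes with $s=0$ is therefore Eq. (8) restricted to active records. Inactive records have total absolute weight at most $N/L\le\eta$. There are at most $NK$ nodes with $s\ge1$, and their reciprocal pivots sum to at most $NKL\le\eta L^2$.

Write $S_a=\sum_{b,j}1/\pi_{abj}$, summed over the children of $(a)$, and $S=\sum_aS_a$. With Eq. (11), we obtain

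$$\Phi-6\eta\le S/L^2\le\Phi+\eta\le1.05. \tag{12}$$

*Depth one.* The pivot is $\pi_a=L^3(1-\xi_a)$, where $\xi_a=(S_a-t)/L^3$. We have $|\xi_a|\le2/L\le1/10$, so $\pi_a>0$. The identity $1/(1-\xi)=1+\xi+\xi^2/(1-\xi)$ gives

$$\sum_a\frac1{\pi_a}=\frac{m_1}{L^3}+\frac{S-m_1t}{L^6}+\zeta,\qquad0\le\zeta\le\frac{2(S^2+m_1t^2)}{L^9}.$$

Both $m_1t$ and $m_1t^2$ are at most 1. Hence $m_1t/L^6\le\kappa\eta$ and $\zeta\le3/L^5\le3\kappa\eta$. Together with Eq. (12), this yields

$$\Big|\sum_a\frac1{\pi_a}-\frac{m_1}{L^3}-\kappa\Phi\Big|\le7\kappa\eta. \tag{13}$$

*The root.* The root pivot is $t-\sum_a1/\pi_a$. Put $t_\pm=m_1/L^3+\kappa(\Phi\pm8\eta)$. Both values lie in $(0,2N/L^3]$, because $\kappa|\Phi\pm8\eta|<1/L^3$ and $1\le m_1\le N$.

By Eq. (13), the root pivot is positive at $t_+$ and negative at $t_-$. Thus $-t_+<\lambda_{\min}(H_x)<-t_-$, which is the claim. ∎

*Proof of Theorem 1.* The qubit count is Eq. (4). There are $O(q^2)=O(Nn+n^2)$ coefficients, and Eqs. (5)–(7) give each QUBO coefficient in a constant number of operations. The non-identity Pauli coefficients are $O(q\Lambda)$, so the range is $O(q\Lambda/\kappa)=O(q^3L^9)$.

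For statement 1, use the ground state of $H_x$ as a trial state and apply Lemma 2.

For statement 2, let $\Pi$ project onto the admissible configurations and let $\Pi^\perp=I-\Pi$. By Lemmas 1 and 2,

$$\Pi H\Pi=\bigoplus_{x\in\mathcal X}H_x\succeq\big(E_0-\kappa(\hat F+8\eta)\big)\Pi.$$

Inadmissible configurations have $P\ge1$. Also $V\ge-qL^3$ everywhere, and $\|B\|=q$. Hence

$$\Pi^\perp H\Pi^\perp\succeq(\Lambda-qL^3-q)\,\Pi^\perp.$$

Only $B$ connects the two subspaces. For any vector $\psi$, the cross terms of $\langle\psi|H|\psi\rangle$ are therefore at most

$$2q\,\|\Pi\psi\|\,\|\Pi^\perp\psi\|\le L^{-5}\|\Pi\psi\|^2+q^2L^5\|\Pi^\perp\psi\|^2$$

in absolute value. Since $L^{-5}\le\kappa\eta$ and $\Lambda-q^2L^5-qL^3-q\ge1$, we conclude that

$$H\succeq\big(E_0-\kappa(\hat F+9\eta)\big)\Pi+\Pi^\perp.$$

The operator $E_0-\kappa(\hat F+\varepsilon)$ commutes with $\Pi$ and is at most $2\kappa\le1$. As $9\eta\le\varepsilon$, statement 2 follows. ∎

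### 4.3 Subgroup Discovery Guarantees

We score a measured feature register by $\mathrm{WRAcc}(x)$ if $|x|=K$, and by zero otherwise.

**Corollary 1 (exact recovery).** For every dataset and every $0<\varepsilon\le1/2$, there is a QUBO $H_C$ on at most $4\sqrt{(n+3)N}+3n+8$ qubits such that $H_C-B$ is an $\varepsilon$-formulation of WRAcc, with range polynomial in $N$, $n$ and $1/\varepsilon$. If $\kappa$ is its scale, every state with energy within $\kappa\tau$ of the ground energy satisfies

$$\mathbb E[\text{score}]\ge\mathrm{WRAcc}^*-2\varepsilon-\tau,\qquad\Pr[\text{score}<\mathrm{WRAcc}^*]\le N^2(2\varepsilon+\tau). \tag{14}$$

In particular, for $0<\beta<1$ and $\varepsilon=\beta/(2N^2)$, the ground state attains $\mathrm{WRAcc}^*$ with probability at least $1-\beta$.

*Proof.* Add two sign features and make two copies of each record. The first copy has sign bits $(1,0)$ and weight $w_r$. The second has sign bits $(0,1)$ and weight $-w_r$. The total absolute weight is at most 1. Apply Theorem 1 with $2N$ records, $n+2$ features and cardinality $K+1$, and let $F'$ be the new signed score.

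Selecting only the first sign feature gives $F'=F(x)$, and selecting only the second gives $F'=-F(x)$. Selecting both or neither gives $F'=0$. So $\hat F'$ never exceeds the score of the first $n$ bits, and for $x\in\mathcal X$ the better sign attains $|F(x)|$. Statements 1 and 2 now give Eq. (2), with the sign qubits counted as auxiliary.

By statement 1, the ground energy is at most $E_0-\kappa(\mathrm{WRAcc}^*-\varepsilon)$. By statement 2, any state has energy at least $E_0-\kappa(\mathbb E[\text{score}]+\varepsilon)$. These give the first inequality of Eq. (14). The second is Markov's inequality, since a suboptimal score loses at least $1/N^2$. ∎

**Corollary 2 (size independent of $N$).** For $0<\varepsilon\le1/2$ and $0<\beta<1$, a randomized polynomial-time procedure produces, with probability at least $1-\beta$, a $2\varepsilon$-formulation of WRAcc of the form $H_C-B$ on

$$O\Big(n+\varepsilon^{-1}\sqrt{n\,(K\log n+\log(2/\beta))}\Big)$$

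qubits. Its range is polynomial in $n$, $1/\varepsilon$ and $\log(2/\beta)$.

*Proof.* Assume $\|w\|_1>0$, since otherwise WRAcc vanishes identically. Draw $N'=\lceil\ln(2\binom nK/\beta)/(2\varepsilon^2)\rceil$ records independently, choosing $r$ with probability $|w_r|/\|w\|_1$. Give each drawn record the weight $\operatorname{sign}(w_r)\|w\|_1/N'$.

The sampled signed score is an average of $N'$ independent variables in $[-1/2,1/2]$ with mean $F(x)$. By Hoeffding's inequality and a union bound, it is within $\varepsilon$ of $F$ on all of $\mathcal X$ with probability at least $1-\beta$. The sampled weights have total absolute value at most $1/2$, so the construction in Corollary 1 applies to them. ∎

### 4.4 Scaling Analysis

The next theorem covers every two-body Hamiltonian, including those with $XX$ or $YY$ couplings, and it places no limit on compilation time.

**Theorem 2.** Let $K\ge2$, $N\ge2$ and $R\ge1$. Suppose that every dataset with $N$ records and $n$ features has an $\varepsilon$-formulation of WRAcc on at most $q$ qubits with range at most $R$, where $\varepsilon>0$.

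(a) If $N\le2\binom{\lfloor n/2\rfloor}{K-1}$ and $\varepsilon<1/(6N)$, then $q^2\log(qR/\varepsilon)=\Omega(Nn)$.

(b) If $n\ge4(K-1)$ and $\varepsilon\le1/(3\cdot2^{K+4})$, then

$$q^2\log(qR/\varepsilon)=\Omega_K\big(n\cdot\min\{N,\ \varepsilon^{-2},\ n^{K-1}\}\big).$$

*Proof.* Pad all Hamiltonians to $q$ qubits and replace each $H$ by $(H-E_0)/\kappa$. Each has at most $5q^2$ Pauli coefficients, including that of the identity. The non-identity coefficients are at most $R$ in absolute value. By Eq. (2), the identity coefficient is at most $5q^2R+2\le7q^2R$ in absolute value.

Divide every coefficient axis into intervals of length $\varepsilon/(5q^2)$. Two Hamiltonians in the same cell differ by at most $\varepsilon$ in norm, so their WRAcc landscapes differ by at most $3\varepsilon$ at every $x$. Consequently, any family $\mathcal D$ of datasets whose landscapes are pairwise more than $3\varepsilon$ apart in the maximum norm satisfies

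$$\log|\mathcal D|\le5q^2\log(71q^4R/\varepsilon). \tag{15}$$

In both families below, the labels are fixed, at most half the records are attacks, and all normal records are zero. Hence $\mathrm{WRAcc}(x)$ is the number of covered attack records times a fixed weight of at least $1/(2N)$.

*(a)* Take $\lfloor N/2\rfloor$ attack records. On the first $\lfloor n/2\rfloor$ features, let them be the indicators of distinct $(K-1)$-sets $T_r$. Choose their remaining bits arbitrarily. For a remaining feature $j$, the subgroup $T_r\cup\{j\}$ covers exactly $d_{rj}$ attack records. This gives $2^{\Omega(Nn)}$ landscapes at pairwise distance at least $1/(2N)>3\varepsilon$.

*(b)* Put $h=K-1$. Let $m$ be the largest power of two, possibly 1, such that

$$M=m^h\le\min\big\{N/2,\ (n/(4h))^h,\ (3\cdot2^{K+4}\varepsilon)^{-2}\big\}.$$

Then $M$ is within a factor $2^h$ of this minimum. Index $M$ attack patterns by $r\in[m]^h$, and repeat each pattern $\lfloor N/(2M)\rfloor\ge N/(4M)$ times. All other records are normal.

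Let $G$ be an $m\times m$ Hadamard matrix. For each $(l,p,\theta)\in[h]\times[m]\times\{\pm1\}$, create an address feature that equals 1 on pattern $r$ exactly when $G_{p,r_l}=\theta$. This uses $2hm\le n/2$ features. Choose each remaining column freely from a binary code of length $M$, distance at least $M/4$ and size at least $2^{M/6}$. Such a code exists by the Gilbert–Varshamov bound. The family has at least $2^{Mn/12}$ members.

Two members differ in some code column $j$, by a vector $e$ with $\|e\|_2^2\ge M/4$. Since $\|G^{\otimes h}e\|_2^2=M\|e\|_2^2$, some $(p_1,\dots,p_h)$ satisfies

$$\Big|\sum_re_r\prod_{l=1}^hG_{p_l,r_l}\Big|\ge\frac{\sqrt M}2.$$

The product is a signed sum of the $2^h$ conjunctions of the address features $(l,p_l,\theta_l)$, $l\in[h]$. For one of these conjunctions, adding feature $j$ gives a $K$-subset whose numbers of covered patterns in the two datasets differ by at least $\sqrt M/2^K$. The WRAcc values then differ by at least

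$$\frac{\sqrt M}{2^K}\cdot\frac N{4M}\cdot\frac1{2N}=\frac1{2^{K+3}\sqrt M}\ge6\varepsilon.$$

Applying Eq. (15) to each family completes the proof. ∎

Every formulation also has $q\ge n$. Now fix $K\ge2$, take $\varepsilon$ below a constant depending on $K$, and allow a sufficiently large range polynomial in $n/\varepsilon$. Whenever $\min\{N,\varepsilon^{-2}\}\le n^{K-1}$, Corollaries 1 and 2 and Theorem 2 show that the worst-case number of qubits is

$$\tilde\Theta\Big(n+\sqrt{n\cdot\min\{N,\varepsilon^{-2}\}}\Big), \tag{16}$$

where the tilde hides logarithmic factors in $n/\varepsilon$. At the accuracy used for exact recovery, with constant $\beta$, the two bounds differ by a factor $O(\sqrt{\log(Nn)})$. Part (a) shows that this remains true for growing $K$.

### 4.5 Comparison with Classical QUBOs

Call a QUBO scheme *record-wise* if, once the labels are fixed, two conditions hold. First, its variables and scale do not depend on the feature bits. Second, $H_C-E_0=\sum_rQ_r$, where every coefficient of $Q_r$ is a polynomial of degree at most two in the bits of record $r$.

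This class contains the usual schemes that attach a linear constraint to each record and square it. It also contains the QUBO of Corollary 1, whose coefficients are affine in the data bits.

**Theorem 3.** Let $K\ge3$, let $N$ be even, and fix labels with $N/2$ attacks. Suppose a record-wise QUBO, with no transverse field, is an $\varepsilon$-formulation of WRAcc for every choice of feature bits, where $\varepsilon\le1/512$. Then it has at least $N/90$ auxiliary variables, whatever its range.

*Proof.* Fix $x\in\mathcal X$ containing features 1, 2 and 3. Set all normal records to zero. Give each attack record three uniformly random bits in these features and ones elsewhere, and call the resulting dataset $D$. Then

$$\mathrm{WRAcc}(x)=\frac1{2N}\sum_{r\text{ attack}}d_{r1}d_{r2}d_{r3}.$$

For each assignment $\omega$ of the auxiliary variables, write

$$\Gamma_\omega(D)=\frac{H_C(x,\omega)-E_0}\kappa+\mathrm{WRAcc}(x)=\gamma_\omega+\sum_{r\text{ attack}}\gamma_{\omega,r}(d_{r1},d_{r2},d_{r3}),$$

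where each $\gamma_{\omega,r}$ is normalized to have minimum zero. By Eq. (2), $\Gamma_\omega(D)\ge-\varepsilon$ for all $D$, so $\gamma_\omega\ge-\varepsilon$. Also by Eq. (2), every $D$ has some $\omega$ with $\Gamma_\omega(D)\le\varepsilon$. We say that such an $\omega$ *serves* $D$. In that case $\sum_r\gamma_{\omega,r}\le2\varepsilon$.

The alternating sum of $\gamma_{\omega,r}$ over its eight inputs equals $1/(2N)$, because terms of degree at most two cancel. Its values are nonnegative, so one of the four inputs with a plus sign has value at least $1/(8N)$. Fix one such input for each $r$.

If $\omega$ serves $D$, at most $16\varepsilon N\le N/32$ attack records take their fixed input. The number that do so is binomial with mean $N/16$. By the Chernoff bound, $\omega$ serves at most a fraction $e^{-N/128}$ of the datasets. Hence there are at least $e^{N/128}$ assignments $\omega$, which requires at least $N/(128\ln2)>N/90$ auxiliary variables. ∎

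Table I collects the comparisons.

**TABLE I. Two-Body Formulations of Subgroup Discovery**

| Formulation | Qubits | Guarantee |
|---|---|---|
| Least-squares QUBO [1] | $n$ | none (Proposition 1) |
| Per-record QUBO [5]–[7] | $\tilde O(n+N)$ | exact |
| Generic quadratization, fixed $K$ [8] | $O(n^{K/2})$ | exact, after tabulating all scores |
| Per-record QUBO on a sample | $\tilde O(n+K/\varepsilon^2)$ | additive $\varepsilon$ |
| **Corollary 1** | $O(n+\sqrt{Nn})$ | exact optimum with probability $1-\beta$ |
| **Corollary 2** | $O(n+\sqrt{nK\log n}/\varepsilon)$ | additive $\varepsilon$ |

## V. DISCUSSION

### 5.1 What This Work Demonstrates

A two-body quantum formulation of SD can have a worst-case guarantee without paying a qubit for each record. For fixed $K$, the construction uses polynomially fewer qubits than both exact routes of Section 2.2 whenever $n^{1+c}\le N\le n^{K-1-c}$ for a constant $c>0$. Its qubit count does not depend on $K$, and it is compiled without evaluating any subgroup.

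Equation (14) also links the two kinds of quality that [1] measures separately. A bound on the energy error now implies a bound on the WRAcc error.

### 5.2 The Role of the Transverse Field

Theorem 3 identifies the source of the saving. In a record-wise QUBO, a single classical assignment must certify the coverage of all records at once, and this takes $\Omega(N)$ bits. In our Hamiltonian, each admissible configuration concerns at most one record, and the ground energy adds up their contributions. Within the same class of compilers, the transverse field lowers the count from $\Omega(N)$ to $O(n+\sqrt{Nn})$.

### 5.3 Limitations

The coefficient range is polynomial but of high degree, and the couplings are dense. With the $N=125{,}973$ training records of NSL-KDD and $n=30$, Corollary 1 uses 8,127 qubits before any merging of duplicate records. Both this size and the required precision are far beyond the experiments of [1].

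We prove no running-time advantage, and preparing a low-energy state may take exponential time. A gate-based machine can also apply the WRAcc phase directly with multi-controlled gates. The qubit savings here concern formulations restricted to a fixed two-body Hamiltonian.

Theorem 2 applies to Hamiltonians that represent the whole landscape. Some such condition is needed, since a compiler with unlimited time could simply hard-code the optimum. Theorem 3 applies only to record-wise QUBOs, and it does not exclude a smaller QUBO built in another way. For fixed $K$ and $\min\{N,\varepsilon^{-2}\}$ well above $n^{K-1}$, the construction of [8] uses fewer qubits than ours.

## VI. CONCLUSION

### 6.1 Summary of Contributions

(1) **A guaranteed formulation of subgroup discovery** on $O(n+\sqrt{Nn})$ qubits, using two-body Ising couplings and a uniform transverse field, whose ground state returns an exact optimum with high probability.

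(2) **An approximate formulation** whose size is independent of $N$ and linear in $1/\varepsilon$.

(3) **Lower bounds matching up to logarithmic factors**, for all two-body formulations of polynomial range in the regime of Eq. (16).

(4) **A separation from classical encodings**, showing that record-wise QUBOs need $\Omega(N)$ auxiliary variables.

### 6.2 Future Directions

The most useful next step is to reduce the coefficient range while keeping the square-root qubit count. It is also open whether an unrestricted classical QUBO can reach $\tilde O(\sqrt{Nn})$ variables. A third question is which datasets give the annealing path of Section 3.4 a large spectral gap.
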